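\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\hh}{\mathcal{H}^{1}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\vf}{\varphi}

\begin{document}

\title{Superdiffusion and ergodicity in track billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A track is a channel of constant width made of straight and circular guides. We consider infinite tracks assembled from finitely many kinds of guides in an arbitrary order. We assume finite horizon and a separation condition implied by the hyperbolicity condition of Bunimovich and Del Magno. We prove that in every such track a billiard particle advances with mean speed $2/\pi$, and that its fluctuations, which have order $\sqrt{t\log t}$, converge to a Brownian motion. The variance is given by a closed formula. Neither periodicity nor randomness of the track is required. We also prove that a closed track satisfying the same conditions has exactly two ergodic components, both Bernoulli. The two results rest on an almost exponential loss of memory, obtained by showing that a set that fails to mix gives rise to an orbit of sets of bounded perimeter.
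\end{abstract}

\maketitle

\section{Introduction}
Limit theorems for the displacement of a billiard particle in a fixed table are known for periodic tables \cite{bs,sv,cd} and for their local perturbations \cite{dsv}. Much less is known about disordered tables. Aperiodic Lorentz gases have been studied from the point of view of infinite ergodic theory (see for example \cite{cl}), and some of them have been reduced to random walks with memory \cite{al,dl1}. However, their loss of memory and their central limit theorem are listed as open problems in the recent survey \cite[Section 8]{dl2}, even for a tube in which the particle is driven by a field.

In this paper, we solve the corresponding problems for the track billiards of Bunimovich and Del Magno \cite{bd}. In a track, a particle never reverses its direction, so that a drift is produced by the geometry alone. Our main result is an invariance principle with normalization $\sqrt{t\log t}$. It holds for \emph{every} arrangement of finitely many kinds of guides, provided that the horizon is finite and the circular guides are far enough apart. The limiting variance is an elementary function of the lengths, radii and angles of the guides. To our knowledge, this is the first limit law for the displacement of a billiard particle that holds in a fixed table with arbitrary disorder. It is new for periodic tracks as well. The growth rate $t\log t$ was found by Horvat and Prosen \cite{hp}, numerically and heuristically, for a periodic chain of half-annuli.

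Our second result concerns closed tracks. It is proved in \cite{bd} that they are hyperbolic under a condition called H, and it is announced there that, under a slightly stronger condition, the two sets of orbits moving in opposite directions are ergodic. We are not aware of a published proof. The general theorem of \cite{dm} requires a separation between focusing and dispersing arcs, which tracks need not have. We prove ergodicity and the Bernoulli property for all closed tracks with finite horizon that satisfy Condition H. The horizon is finite, for instance, if the track contains a half-turn. Tracks with infinite horizon, tracks without straight guides (such as the one in \cite{hp}) and 3-dimensional tracks are not treated here.

Both results follow from a loss of memory for the maps between consecutive cross-sections of the track. In the theorems of this kind for dispersing billiards \cite{syz,dl1}, the maps must vary slowly, or stay close to a fixed map for long stretches of time, because mixing is borrowed from the iterates of a single map. Here there is no such restriction. We prove mixing directly, without stable manifolds and without a local ergodic theorem. A set that does not mix produces in the limit sets that are regular along both unstable and stable curves. A Fourier estimate shows that these sets have bounded perimeter, and this is incompatible with hyperbolicity.

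Several tools are borrowed. Families of weighted unstable curves are a variant of the standard families of Chernov and Dolgopyat (see \cite{cm}), with weights of bounded variation as in \cite{r}. The linear bound on the complexity goes back to \cite{bsc}. The conical decomposition in frequency is that of \cite{bt}, the use of weak limits is inspired by \cite{c}, and the insertion of a small noise by \cite{lsv}. The truncation and block scheme follows \cite{cd,bcd}. The variance is determined by cascades of slow crossings, which are analogous to those found in the stadium by B\'alint and Gou\"ezel \cite{bg}.

In Section \ref{se:tracks}, we define tracks, state the results, and prove some preliminary lemmas on the passage through a circular guide. In Section \ref{se:memory}, we prove the loss of memory and deduce the theorem on closed tracks. Section \ref{se:diff} contains the proof of the invariance principle.

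\section{Track billiards}
\label{se:tracks}

\subsection{Definitions}
Fix a width $w>0$. A \emph{straight guide} is a rectangle of width $w$ and length $l$. A \emph{circular guide} is a sector of central angle $\alpha$ of an annulus with radii $r_1>r_2>0$, where $r_1-r_2=w$. A \emph{track} is a doubly infinite chain of guides $G_i$, $i\in\Z$, alternately straight and circular, glued along their transverse sides. Each circular guide may turn left or right. Overlaps in the plane are ignored; there are none, for example, if the circular guides are half-annuli turning alternately left and right. The \emph{closed tracks} of \cite{bd} are the bounded planar domains obtained from finite cyclic chains. We lift them to periodic tracks.

A point particle moves in the track at unit speed and is reflected elastically at the walls. Let $X(t)$ be the arclength coordinate of its projection on the central line, with the origin at the beginning of $G_1$.

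Given a circular guide, for $0<a\le r_i$ we set
\[
d_i=\sqrt{r_i^2-a^2},\qquad \theta_i=\arccos(a/r_i),\qquad \delta=\theta_1-\theta_2,
\]
and define
\begin{equation}
\label{eq:kappa}
\kappa=\inf\left\{\frac{2k}{d_2}-\frac{2(k+1)}{d_1}:\ k\in\Z,\ k\ge1,\ 0<a<r_2,\ 2(k+1)\delta\ge\alpha\right\}.
\end{equation}
If $\kappa>0$, we call $\ell=r_1/2+2/\kappa$ the \emph{reach} of the guide.

\begin{definition}
A track is \emph{admissible} if
\begin{enumerate}
\item its guides have finitely many shapes;
\item every circular guide has $\kappa>0$, and every straight guide is longer than the sum of the reaches of its two neighbors;
\item the horizon is finite: for some $N$, no trajectory crosses $N$ consecutive circular guides without touching an arc.
\end{enumerate}
\end{definition}

Recall from \cite{bd} that a circular guide is of type A if $\alpha\ge\pi$, and of type B if $r_2<r_1/2$. Condition H requires all circular guides to be of these types, and each straight guide to be longer than the sum of the focal lengths $\tilde\tau$ of its neighbors. We show in Lemma \ref{le:AB} that Condition H implies (2). Condition (3) holds if guides with $\alpha\ge2\arccos(r_2/r_1)$, for instance guides of type A, occur with bounded gaps.

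\subsection{Unidirectionality and cross-sections}
Let $v$ be the component of the velocity in the direction of the central line. In a straight guide $v$ is constant. In a circular guide the angular momentum $a=\rho v$ is constant, where $\rho$ is the distance from the center. So the sign of $v$ never changes, and by symmetry we only consider $v>0$.

Cut every straight guide by a transverse segment whose distance from each neighboring circular guide exceeds the reach of that guide. We let this choice depend only on the shapes of the three guides. The segments $\Sigma_j$ so obtained divide the track into \emph{cells} of finitely many shapes. The $j$th cell lies between $\Sigma_{j-1}$ and $\Sigma_j$, and consists of a circular guide between two straight \emph{collars} of lengths $L^-,L^+>\ell$.

A crossing of $\Sigma_j$ is described by the transverse coordinate $y\in(0,w)$ and by $p=\tan\vf$, where $\vf$ is the angle between the velocity and the central line, positive in the direction of increasing $y$. Thus $v=\cos\vf$. The crossings form a copy $M_j$ of the strip $M=(0,w)\times\R$. The passage through the $j$th cell is an almost everywhere defined invertible map $F_j:M_{j-1}\to M_j$, which preserves the probability measure
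\[
d\mu=\frac{v\,dy\,d\vf}{2w}=\omega\,dy\,dp,\qquad \omega=\frac{v^3}{2w}.
\]
We write $F_{i,j}:M_i\to M_j$ for the compositions of these maps or of their inverses.

\subsection{Main results}
The \emph{effective length} $e_i$ of $G_i$ is $l$ for a straight guide, and $\alpha\sqrt{r_1r_2}$ for a circular guide. To each of the two ends of a circular guide we attach the number
\begin{equation}
\label{eq:q}
q=\frac{\sqrt{r_1r_2}\,\log(r_1/r_2)}{r_1-r_2}\in(0,1).
\end{equation}
Let $q_{ij}$ be the product of these numbers over the $|i-j|$ junctions between $G_i$ and $G_j$, so that $q_{ii}=1$. If $x$ is the coordinate of the end of $G_k$, $k\ge0$, we set
\[
\Gamma(x)=\sum_{i,j=1}^{k}e_ie_jq_{ij},
\]
and we extend $\Gamma$ to $[0,\infty)$ by linear interpolation. This function is increasing and bi-Lipschitz.

\begin{theorem}
\label{th:main}
Consider an admissible track. Let the initial state have any probability distribution on $\{v>0\}$ that is absolutely continuous with respect to the Liouville measure, and set
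\[
B(t)=\frac{2}{\pi^2}\,\Gamma\!\left(\frac{2t}{\pi}\right)\log t .
\]
Then $(X(t)-2t/\pi)/\sqrt{B(t)}$ converges in law to the standard normal distribution as $t\to\infty$. More generally, if $t_s$ is defined by $\Gamma(2t_s/\pi)=s\,\Gamma(2t/\pi)$, then the process
\[
\frac{X(t_s)-2t_s/\pi}{\sqrt{B(t)}},\qquad 0\le s\le1,
\]
converges in law in $C[0,1]$ to the standard Brownian motion.
\end{theorem}

For example, if all straight guides have length $l$ and all circular guides are congruent, with effective length $e$, then
\[
B(t)\sim\frac{4}{\pi^3}\cdot\frac{(l^2+e^2)(1+q^2)+4leq}{(1-q^2)\,\bigl(l+\alpha(r_1+r_2)/2\bigr)}\;t\log t .
\]

\begin{theorem}
\label{th:closed}
In an admissible closed track, the billiard flow and the billiard map have exactly two ergodic components, $\{v>0\}$ and $\{v<0\}$. The billiard map is Bernoulli on each of them.
\end{theorem}

\begin{theorem}
\label{th:memory}
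For an admissible track there are $c,C>0$ such that, for all $j\in\Z$, all $n\ge2$, and all functions $\Phi,\Psi$ on $M$ that are bounded by $1$ and $1$-Lipschitz,
\[
\left|\int\Phi\cdot\Psi\circ F_{j,j+n}\,d\mu-\int\Phi\,d\mu\int\Psi\,d\mu\right|\le Ce^{-cn/\log n}.
\]
\end{theorem}

From now on we fix the finite set of cells and the number $N$, and consider all doubly infinite sequences of these cells that satisfy (3). They form a compact shift-invariant set. The letters $c,C>0$ and $\lambda\in(0,1)$ denote constants that are uniform over this set and may change from line to line. We write $f\asymp f'$ if $c\le f/f'\le C$. The hypotheses are symmetric under time reversal, which conjugates $F_j^{-1}$ by $(y,p)\mapsto(y,-p)$ to the map of the reversed cell. Hence every statement about unstable curves below has a counterpart for stable curves.

\subsection{Billiard dynamics in a cell}
Consider one cell, and write $(y',p')=F(y,p)$. Using the symmetry $(y,p)\mapsto(w-y,-p)$, we assume that $y$ increases toward the outer circle. After unfolding, a collar acts by $(y,p)\mapsto(y+L^\pm p,p)$.

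Let $(\rho^-,\vf^-)$ and $(\rho^+,\vf^+)$ be the values of $(\rho,\vf)$ at the entrance and at the exit of the circular guide. Then $\vf^-=\pm\vf$, $\vf^+=\pm\vf'$, and
\begin{equation}
\label{eq:a}
a=\rho^-v=\rho^+v'.
\end{equation}
In particular $v'\asymp v\asymp a$. Between collisions, $\vf$ increases at the same rate as the polar angle. It jumps from $\theta_1$ to $-\theta_1$ at the outer circle, and from $-\theta_2$ to $\theta_2$ at the inner circle. If there are $n_1$ outer and $n_2$ inner collisions, then
\begin{equation}
\label{eq:twist}
\begin{gathered}
\vf^+=\vf^-+\alpha-2n_1\theta_1+2n_2\theta_2,\\
d\vf^+=d\vf^-+K\,da,\qquad K=\frac{2n_1}{d_1}-\frac{2n_2}{d_2}.
\end{gathered}
\end{equation}
For $a>r_2$ we have $n_2=0$, and the terms containing $n_2$ are omitted. For $a<r_2$ the two kinds of collisions alternate, and the polar angle between consecutive ones is $\delta\asymp a$.

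The \emph{singular set} $S$ consists of the points of $M$ whose orbit
\begin{enumerate}
\item[(S1)] enters the circular guide at an endpoint of an arc, or
\item[(S2)] has $a=r_2$, or
\item[(S3)] leaves the circular guide at an endpoint of an arc, or
\item[(S4)] arrives at an endpoint of the next cross-section.
\end{enumerate}
The other points are called \emph{regular}. They form an open set on which $F$ is a diffeomorphism onto its image. We denote by $S_n$ the set of points whose orbit is singular in one of the next $n$ cells.

\begin{lemma}
\label{le:AB}
A guide of type A or B has $\kappa>0$ and $\ell\le\tilde\tau$.
\end{lemma}
\begin{proof}
Let $K_0$ be the expression in \eqref{eq:kappa}. Since $d_2/d_1\le r_2/r_1$, for type B we have $K_0\ge(2k/d_2)(1-2r_2/r_1)\ge c$. For type A, we have $1/(k+1)\le2\delta/\pi\le\sin\delta$ and $1-d_2/d_1=\sin\delta/(\sin\theta_1\cos\theta_2)$. Hence
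\begin{equation}
\label{eq:typeA}
K_0\ge\frac{2}{d_2}\left(\frac{1}{\sin\theta_1\cos\theta_2}-1\right).
\end{equation}
The function $\sin\theta_1\cos\theta_2=ad_1/(r_1r_2)$ is continuous and less than $1$ on $[0,r_2]$, so $\kappa>0$.

Where it is positive, $K_0$ increases with $a$. So the infimum in \eqref{eq:kappa} can be restricted to $2k\delta<\alpha<2(k+1)\delta$. For these values there is an orbit with $(n_1,n_2)=(k+1,k)$. The focal length $\tilde\tau$ is the supremum of certain fixed points associated with the orbits crossing the guide, and for such an orbit the fixed point computed in \cite[Section 3]{bd} is $d_1+2/K_0$. Thus $\tilde\tau\ge d_1+2/K_0$, and letting $a\to0$ we get $\tilde\tau\ge r_1$. If $d_1\ge r_1/2$, it follows that $r_1/2+2/K_0\le\tilde\tau$. If $d_1<r_1/2$, the guide is not of type B, and \eqref{eq:typeA} gives $2/K_0\le d_2<r_1/2$, with the same conclusion.
\end{proof}

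\begin{lemma}
\label{le:K}
At regular points the following hold.
\begin{enumerate}
\item If $n_2\ge1$, then $K\le-\kappa$. If $n_2=0$, then $K\ge cn_1^2$.
\item If $n_1+n_2\ge1$, then $|K|\ge c$ and $0<|\partial_aK|\le C|K|^3$.
\item $n_2\le C/v$, and $n_1\asymp n_2\asymp|K|\asymp1/v$ when $v$ is small.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n_2\ge1$, then $n_1\le n_2+1$ and $\alpha\le2(n_2+1)\delta$, so $K\le-\kappa$. If $n_2=0$ and $n_1\ge2$, then $2(n_1-1)\theta_1\le\alpha$, so $d_1\le C/n_1$. This proves (1).

Next, $n_1/d_1+n_2/d_2\le C|K|$. This is clear if $n_2=0$. Otherwise $d_1\ge c$, and it follows from $|K|\ge\kappa$ and $|K|\ge2(1-r_2/r_1)n_2/d_2-2/d_1$. Now $\partial_aK=2a(n_1/d_1^3-n_2/d_2^3)$ is bounded by $C|K|^3$, and has the sign of $K$ because $d_2<d_1$. Finally, (3) follows from $\delta\asymp v$.
\end{proof}

A non-zero tangent vector is \emph{divergent} if $dy\,dp\ge0$. For such a vector let $\sigma=dy/dp\in[0,\infty]$, $z=da/d\vf^-$ and $z^+=da/d\vf^+$. Differentiating $a=\rho\cos\vf$ at the two ends of the guide and using \eqref{eq:twist}, we obtain
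\begin{equation}
\label{eq:z}
\begin{gathered}
vz=\sigma+L^--\rho^-\sin\vf^-\cos\vf^-,\qquad z^+=\frac{z}{1+Kz},\\
\sigma'=L^++\rho^+\sin\vf^+\cos\vf^++v'z^+ .
\end{gathered}
\end{equation}
Since $L^->\ell$, we have $vz\ge2/\kappa+c$. So $|K|z>2$ whenever $K<0$, and in all cases
\begin{equation}
\label{eq:exp}
\Lambda:=\left|\frac{d\vf'}{d\vf}\right|=|1+Kz|\ge1+\frac{c|K|}{v},\qquad |Kz^+|\le2 .
\end{equation}
In particular $z^+\ge-2/\kappa$. Since $L^+>\ell$, it follows that
\begin{equation}
\label{eq:cone}
c\le\sigma'\le C\quad\text{if }K\ne0,\qquad c\le\sigma'\le C(1+\sigma)\quad\text{if }K=0 .
\end{equation}
Thus divergent vectors remain divergent.

\subsection{Preliminary lemmas}

\begin{definition}
An \emph{unstable curve} in $M_j$ is the image under $F_{i,j}$, for some $i\le j$, of a segment of slope $dy/dp=1$ in $M_i$ that does not meet $S_{j-i}$. \emph{Stable curves} are defined by time reversal.
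\end{definition}

\begin{lemma}
\label{le:curves}
Every unstable curve is a graph $y=h(p)$ with $c\le h'\le C$ and $|h''|\le C$. In particular its length is at most $C$. The images of a divergent vector along a regular orbit satisfy
\begin{equation}
\label{eq:hyp}
v_n^{b}\,|dp_n|\ge c\lambda^{-n}v_0^{b}\,|dp_0|\qquad\text{for }b=0\text{ and }b=3/2 .
\end{equation}
\end{lemma}
\begin{proof}
Among $N$ consecutive cells there is one with $|K|\ge c$. So \eqref{eq:cone} gives the bounds on $h'$, and \eqref{eq:exp} shows that a product of $n$ consecutive factors $\Lambda$ is at least $c\lambda^{-2n}$. Let $\bar v=\min(v,v_*)$. If $v_*$ is small enough, then $\Lambda^{1/2}\ge(\bar v'/\bar v)^{2-b}$: the right side is at most $1$ when $v\ge v_*$, and is bounded while $\Lambda$ is large when $v<v_*$. Multiplying these inequalities, and using $\bar v\asymp v$ and $d\vf=v^2dp$, we get \eqref{eq:hyp}.

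The quantity $k=v^{-3}h''$ is preserved up to sign by the collars. At either end of the circular guide, differentiating $a=\rho\cos\vf$ twice gives $k^\pm=a+d^2a/(d\vf^\pm)^2$. By \eqref{eq:z},
\[
k^+-a=\frac{k^--a}{(1+Kz)^3}-(z^+)^3\,\partial_aK .
\]
So $|k'|\le\Lambda^{-3}|k|+C$ by Lemma \ref{le:K} and \eqref{eq:exp}. Since $k=0$ on a segment, $k$ stays bounded.
\end{proof}

The components into which (S1)--(S3) cut an unstable curve will be called its \emph{branches}.

\begin{lemma}
\label{le:sing}
The set $S_n$ is contained in countably many smooth curves none of whose tangent vectors is divergent. An unstable curve has at most $C$ branches with a given pair $(n_1,n_2)$.
\end{lemma}
\begin{proof}
Since divergent vectors remain divergent, it suffices to consider $n=1$. The sets (S1), (S2) and (S4) are level sets of $y+L^-p$, of $a$, and of the unfolded coordinate $y'$. By \eqref{eq:z} and \eqref{eq:cone}, the differentials of these functions do not vanish on divergent vectors.

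Consider now a collision in the complete annulus that comes after $n_1$ outer and $n_2$ inner ones. It takes place before the exit of the guide exactly when
\[
\beta=\vf^-+\alpha-k_1\theta_1+k_2\theta_2>0,
\]
where $(k_1,k_2)$ is $(2n_1+1,2n_2)$ for an outer collision and $(2n_1,2n_2+1)$ for an inner one. The set (S3) consists of the zeros of these functions. At such a zero, and along a divergent vector,
\[
\frac{d\beta}{da}=\frac1z+\frac{k_1}{d_1}-\frac{k_2}{d_2},\qquad 0\le\frac1z<\frac\kappa2 .
\]
If $k_2=0$, this is positive. If $k_2\ge2$, then $k_1/d_1-k_2/d_2$ is the mean of the values of $K$ with and without the collision, and so is at most $-\kappa$. If $k_2=1$, then $k_1\le2$ and $\alpha\le2\delta$, so \eqref{eq:kappa} with $k=1$ gives $k_1/d_1-k_2/d_2\le-\kappa/2$. Thus $d\beta/da<0$ if $k_2\ge1$. This proves the first claim.

The sets (S1) and (S2) cut an unstable curve into at most $C$ arcs. On each of them $a$ is monotone, and the order of outer and inner collisions is fixed, because $\vf^-\neq0$ when $a<r_2$. By the above, each $\beta$ vanishes at most once on such an arc. So each pair $(n_1,n_2)$ occurs on at most one of its subarcs.
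\end{proof}

\begin{lemma}
\label{le:complex}
Given $n$ and $\eta>0$, there is $\epsilon_0>0$ with the following property. If an unstable curve of length at most $\epsilon_0$ contains a point whose orbit is regular and has $|K|\le1/\eta$ in each of the next $n$ cells, then it meets $S_n$ in at most $8n+1$ points.
\end{lemma}
\begin{proof}
Close the strip, and identify $p$ with $-p$ on each wall. Do the same at the two ends of each circular guide. The passage through a collar is then a homeomorphism. So is the passage through a circular guide, on the set $a<r_1$. Indeed, setting $\theta_2=0$ for $a\ge r_2$, it is the rotation by $\alpha$ in the coordinate $\vf-\theta_2\operatorname{sign}\vf\pmod{2\delta}$ on each level of $a$.

By Lemma \ref{le:K}(3), the set of points described in the statement has compact closure. Let $x$ be in this closure. Since $K\to\infty$ as $a\to r_1$, the orbit of $x$ has $a<r_1$ in each of the $n$ cells. So nearby orbits have a bounded number of collisions, and by the Tarski--Seidenberg theorem each of the $4n$ singular events defines a semialgebraic set near $x$. Each of these sets is contained in the preimage under a homeomorphism of the walls of a cross-section or of the circle $a=r_2$. Hence it is a semialgebraic curve with at most two half-branches at $x$ (see \cite{bcr}).

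Therefore, in a small neighborhood of $x$, the set $S_n\setminus\{x\}$ consists of at most $8n$ smooth arcs, along each of which $y$ and $p$ are constant or strictly monotone. By Lemma \ref{le:sing} these arcs are decreasing, so an unstable curve meets each of them at most once. We conclude by compactness, since there are finitely many sequences of $n$ cells.
\end{proof}

\begin{lemma}
\label{le:time}
The time $\tau$ needed to cross a cell satisfies
\[
\tau=\frac{L^-}{v}+\frac{\alpha r_1r_2}{a}+\frac{L^+}{v'}+O(1),\qquad |d\tau|\le|dy|+|dy'| .
\]
Its mean with respect to $\mu$ is $\pi/2$ times the length of the central line of the cell.
\end{lemma}
\begin{proof}
The polar angle grows at the rate $a/\rho^2$, so only small $a$ matters in the first formula. Then a flight between the circles lasts $d_1-d_2=w+O(a^2)$, and advances the polar angle by $\delta=aw/(r_1r_2)+O(a^3)$. The formula follows. The first variation of length gives $d\tau=\sin\vf'\,dy'-\sin\vf\,dy$. Finally, $2w\int\tau\,d\mu$ is the Liouville volume of the states in the cell with $v>0$, which is $\pi$ times the area of the cell.
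\end{proof}

The last lemma describes slow orbits. Let $\rho_j^\pm$ be the values of $\rho^\pm$ in the $j$th cell. By the \emph{limit law} we mean the law under which these variables are independent, $\rho_j^-$ is uniform on $[r_2,r_1]$, and $\rho_j^+$ has density $r_1r_2/(w\rho^2)$ on that interval. Here $r_1,r_2$ are the radii in the $j$th cell. Under this law, both variables $\xi_j^-=\sqrt{r_1r_2}/\rho_j^-$ and $\xi_j^+=\rho_j^+/\sqrt{r_1r_2}$ satisfy
\begin{equation}
\label{eq:xi}
E\,\xi_j^\pm=q,\qquad E\,(\xi_j^\pm)^2=1,
\end{equation}
with $q$ as in \eqref{eq:q}. For a function $\psi$ on an interval, $\tv\psi$ denotes the total variation of its extension by zero. Note that $\sup|\psi|\le\tv\psi$.

\begin{lemma}
\label{le:slow}
Let $W\subset M_0$ be an unstable curve, $v_W=\sup_Wv$, and $\psi$ a function of $p$ on $W$. Let $G(p,\rho_1^+,\rho_2^-,\dots,\rho_k^-,\rho_k^+)$ be bounded by $1$ and $1$-Lipschitz, and let $\bar G(p)$ be its mean under the limit law. Evaluating $G$ along the orbits starting on $W$, we have
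\[
\left|\int_W\psi\,(G-\bar G)\,dp\right|\le C_k\,v_W\tv\psi .
\]
\end{lemma}
\begin{proof}
We may assume that $v\asymp v_W$ is small. Then $|K|\asymp z\asymp1/v$, so that $|d\vf^+/dp|\asymp1$ and $da/dp=O(v)$. On a branch $I$, the angle $\vf^+$ varies by $O(v)$, and so $I$ has length $O(v)$. With an error $O(v\tv\psi)$ we can therefore freeze $\psi$ and the first argument of $G$ on each branch, and discard the at most $C$ branches that do not have both endpoints in (S3). By the proof of Lemma \ref{le:sing}, the endpoints of any other branch correspond to two consecutive collisions. Hence $\rho^+$ goes from one end of $[r_2,r_1]$ to the other on it. It suffices to show that $G$ has mean $\bar G+O(v)$ on such a branch $I$.

On $I$, the quantities $a$, $K$, $v$ and $z$ are constant up to factors $1+O(v)$. This follows from $\partial_aK=O(1)$, from \eqref{eq:z}, and from $|h''|\le C$. So the same is true of $d\vf^+/dp$ and of $dv'/dp$. Hence $1/\rho_1^+=v'/a$ is uniformly distributed up to an error $O(v)$ on Lipschitz test functions. This is the limit law of $\rho_1^+$, and the case $k=1$ is proved.

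Let $k>1$. The unfolded image of $I$ is a graph over an interval of $p'$ of length $\asymp1/v$, and carries a density proportional to $(1+O(v))/(1+p'^2)$. By \eqref{eq:z} its slope is $L^++O(v)$. At the entrance of the next circular guide its slope is $l+O(v)$, where $l$ is the length of the straight guide. Divide it into arcs on which $\rho_2^-$ sweeps its range exactly once, and discard the two incomplete arcs, whose relative mass is $O(v)$. On each arc, up to errors $O(v)$, the density and $\rho_1^+$ are constant and $\rho_2^-$ is uniform. After folding, the arc consists of at most $C$ unstable curves in $M_1$ of total length $\asymp1$, on which $\rho_2^-$ is a Lipschitz function of $p'$. The lemma for $k-1$, applied to these curves with constant densities, completes the induction.
\end{proof}

\section{Loss of memory}
\label{se:memory}

In this section we prove Theorems \ref{th:memory} and \ref{th:closed}. We denote by $U_n$ the transport of functions and measures from $M_j$ to $M_{j+n}$, for $n\in\Z$, and we put $U=U_1$. The index $j$ will be clear from the context. We also write $\langle\Phi,\Psi\rangle=\int\Phi\Psi\,d\mu$ and
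\[
V=\omega^{-1/2}\asymp v^{-3/2}.
\]

\subsection{Families of unstable curves}
An \emph{unstable family} $\nu$ is a measurable collection of unstable curves $W_\iota$ carrying real or complex densities $\psi_\iota(p)$, indexed by a measure space. It represents the measure $\int(\psi_\iota\,dp|_{W_\iota})\,d\iota$. Cutting the curves at $S_n$ and transporting the densities, we obtain a family $U_n\nu$. We set
\[
|\nu|=\iint|\psi_\iota|\,dp\,d\iota,\qquad |\nu|_V=\iint V|\psi_\iota|\,dp\,d\iota,\qquad Z(\nu)=\int\tv(V\psi_\iota)\,d\iota .
\]
Then $c|\nu|\le|\nu|_V\le CZ(\nu)$. Also $|U\nu|=|\nu|$ and $|U\nu|_V\le C|\nu|_V$.

\begin{lemma}
\label{le:LY}
For every unstable family and every $n\ge0$,
\[
Z(U_n\nu)\le C\lambda^nZ(\nu)+C|\nu| .
\]
\end{lemma}
\begin{proof}
The passage through a cell multiplies $V\psi$ by
\[
g=\frac{V(p')}{V(p)}\left|\frac{dp}{dp'}\right|=\frac{(v'/v)^{1/2}}{|1+Kz|}.
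\]
By \eqref{eq:hyp} with $b=3/2$, a product of $n$ consecutive factors $g$ is at most $C\lambda^n$. For $0<\eta<1$, let $\chi=\max(0,1-\eta|K|)$.

\emph{Step 1: large $|K|$.} On a branch $I$ with $K\ne0$, write
\[
g=\frac{v}{|K|}\,g_0,\qquad g_0=\frac{(v'/v)^{1/2}}{|vz+v/K|}.
\]
We claim that $\tv(g_01_I)\le C$. Indeed, $|vz+v/K|\ge vz/2\ge c$. The function $vz$ has bounded variation by \eqref{eq:z} and Lemma \ref{le:curves}, and $1/K$ is monotone and bounded by Lemma \ref{le:K}. The functions $v,v'\asymp v_W$ have at most one turning point on $I$. The claim follows, and it gives
\[
\tv\bigl(g(1-\chi)1_I\bigr)\le Cv_W\sup_I\min(\eta,1/|K|).
\]
By Lemmas \ref{le:K} and \ref{le:sing}, there are at most $C/v_W$ branches with $n_2\ge1$, and at most $C$ branches with $(n_1,n_2)=(k,0)$, on which $K\ge ck^2$. So the sum over all branches is at most $C\eta+C\sum_k\min(\eta,k^{-2})\le C\sqrt\eta$.

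The images of the branches must still be cut at (S4). In the variable $p'$ these cuts are at least $c$ apart. Cutting a function $f$ at such points produces pieces of total variation at most $C\tv f+C\int|f|$. Hence
\begin{equation}
\label{eq:bad}
Z\bigl(U(1-\chi)\nu\bigr)\le C\sqrt\eta\,Z(\nu)+C|\nu|_V .
\end{equation}
The same argument applies with $1/|K|$ in place of $\min(\eta,1/|K|)$, and $g=(v'/v)^{1/2}$ on the at most $C$ branches with $K=0$. So $g$ and $g\chi$ have variation at most $C$ on each branch, and $Z(U\nu)+Z(U\chi\nu)\le CZ(\nu)$.

\emph{Step 2: bounded $|K|$.} The operator $(U\chi)^n$ multiplies $V\psi$ by a product of $n$ factors $g\chi$. By the product rule, this has variation at most $Cn\lambda^n$ on each component of $W\setminus S_n$. Take $\epsilon_0$ from Lemma \ref{le:complex}. If $W$ is longer than $\epsilon_0$, divide it into arcs of length between $\epsilon_0/2$ and $\epsilon_0$. On each arc, either the product vanishes, or there are at most $8n+2$ components. Therefore
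\[
Z\bigl((U\chi)^n\nu\bigr)\le Cn^2\lambda^n\bigl(Z(\nu)+\epsilon_0^{-1}|\nu|_V\bigr).
\]
Now $U_n=(U\chi)^n+\sum_{i<n}U_{n-i}(1-\chi)(U\chi)^i$. Using \eqref{eq:bad} and choosing $\eta$ small in terms of $n$, we find for every large $n$ a number $A_n\ge1$ such that
\begin{equation}
\label{eq:first}
Z(U_n\nu)\le\tfrac14Z(\nu)+A_n|\nu|_V .
\end{equation}

\emph{Step 3: slow orbits.} By \eqref{eq:a}, $V\circ F_{0,n}=V\prod_{j=1}^n(\xi_j^-\xi_j^+)^{3/2}$. Under the limit law $E(\xi_j^\pm)^{3/2}<1$, by \eqref{eq:xi} and the strict Jensen inequality. Fix $n$ so large that \eqref{eq:first} holds and that the mean of this product, for any given value of $\xi_1^-$, is at most $1/4$. On curves with $v_W$ sufficiently small, apply Lemma \ref{le:slow} to the density $V|\psi|$, noting that $\xi_1^-$ is a Lipschitz function of $p$. On the remaining curves $V\circ F_{0,n}$ is bounded. We obtain
\[
|U_n\nu|_V\le\tfrac14|\nu|_V+\frac{Z(\nu)}{16A_n}+C|\nu| .
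\]
Thus $Z'=Z+4A_n|\cdot|_V$ satisfies $Z'(U_n\nu)\le\frac12Z'(\nu)+C|\nu|$. Iterating this, we get the lemma.
\end{proof}

For a bounded function $\Phi$ on $M_j$, let $Z^u(\Phi)$ be the infimum of $Z(\nu)$ over the unstable families representing $\Phi\mu$, and let $\|\Phi\|_u=\|\Phi\|_\infty+Z^u(\Phi)$. Define $Z^s$ and $\|\cdot\|_s$ in the same way with stable families. Lemma \ref{le:LY} gives
\begin{equation}
\label{eq:bounded}
\|U_n\Phi\|_u\le C\|\Phi\|_u,\qquad\|U_{-n}\Psi\|_s\le C\|\Psi\|_s\qquad(n\ge0).
\end{equation}
If $\Phi$ is bounded by $1$ and $1$-Lipschitz, then $\|\Phi\|_u,\|\Phi\|_s\le C$. To see this, foliate $M$ by segments of slope $\pm1$, and note that $V\omega=\omega^{1/2}$ is integrable.

\subsection{Transversality}
Given a bounded function $\Phi$ on $M$, let $f_\Phi=\omega^{1/2}\Phi$, extended by zero to $\R^2$. If a family represents $\Phi\mu$, then the same curves with the densities $V\psi_\iota$ represent the measure $f_\Phi\,dy\,dp$. Moreover $\langle\Phi,\Psi\rangle=\int f_\Phi f_\Psi$. Below, $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to the Lebesgue measure of $\R^2$. We fix a smooth even probability density $\varrho$ supported in the unit disk, and put $\varrho_\epsilon(x)=\epsilon^{-2}\varrho(x/\epsilon)$.

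\begin{lemma}
\label{le:pair}
$|\langle\Phi,\Psi\rangle|\le CZ^u(\Phi)Z^s(\Psi)$ for all bounded $\Phi,\Psi$.
\end{lemma}
\begin{proof}
Let $\gamma$ be an unstable curve and $\tilde\gamma$ a stable curve, parametrized by $p$ and $\tilde p$, with densities $\psi$ and $\tilde\psi$. The map $(p,\tilde p)\mapsto\tilde\gamma(\tilde p)-\gamma(p)$ is injective, and its Jacobian is at least $c$ in absolute value. So
\[
\iint|V\psi(p)|\,|V\tilde\psi(\tilde p)|\,\varrho_\epsilon\bigl(\tilde\gamma(\tilde p)-\gamma(p)\bigr)\,dp\,d\tilde p\le C\sup|V\psi|\,\sup|V\tilde\psi| .
\]
Integrating over two families, we get the stated bound for $\int(\varrho_\epsilon*f_\Phi)f_\Psi$. Now let $\epsilon\to0$, using $f_\Phi,f_\Psi\in L^2$.
\end{proof}

By Lemma \ref{le:curves}, the normals to unstable curves and the normals to stable curves lie in two closed symmetric cones that meet only at the origin. Choose smooth real even functions $m^u,m^s$ with compact support in $\R^2\setminus\{0\}$, such that the support of $m^u$ avoids the first cone, the support of $m^s$ avoids the second, and $\sum_{i\in\Z}(m^u+m^s)(2^{-i}\,\cdot)=1$ outside the origin. Let $\Pi_i^u,\Pi_i^s$ be the Fourier multipliers with symbols $m^u(2^{-i}\,\cdot)$ and $m^s(2^{-i}\,\cdot)$.

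\begin{definition}
A bounded function $\Phi$ is \emph{$u$-regular with constant $A$} if $\|\Pi_i^uf_\Phi\|_1\le A2^{-i}$ for all $i\in\Z$. We define \emph{$s$-regular} functions in the same way. A set is $u$-regular or $s$-regular if its indicator is.
\end{definition}

By Fatou's lemma, these properties pass to limits in $L^2(\mu)$ with the same constant. Note also that they do not refer to a particular sequence of cells.

\begin{lemma}
\label{le:fourier}
$\Phi$ is $u$-regular with constant $CZ^u(\Phi)$, and $s$-regular with constant $CZ^s(\Phi)$.
\end{lemma}
\begin{proof}
Let $k$ be the convolution kernel of $\Pi_i^u$. For every unstable slope $\sigma\in[c,C]$, the symbol of $\sigma\partial_y+\partial_p$ is bounded away from zero on the support of $m^u$. Dividing by it and rescaling, we can write $k=(\sigma\partial_y+\partial_p)k_\sigma$, where $\|k_\sigma\|_1+\|\partial_\sigma k_\sigma\|_1\le C2^{-i}$. Along an unstable curve $\gamma(p)=(h(p),p)$, with $\sigma=h'(p)$, we have
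\[
k(x-\gamma(p))=-\frac{d}{dp}\bigl[k_{\sigma}(x-\gamma(p))\bigr]+h''(p)\,(\partial_\sigma k_\sigma)(x-\gamma(p)).
\]
Multiply by $V\psi$ and integrate by parts in $p$. The result has norm at most $C2^{-i}\tv(V\psi)$ in $L^1(dx)$. It remains to integrate over the family.
\end{proof}

For $e\in\R^2$, let $\Delta_ef(x)=f(x+e)+f(x-e)-2f(x)$. Bernstein's inequality gives $\|\Delta_e\Pi^u_if\|_1\le C\min(1,4^i|e|^2)\|\Pi^u_if\|_1$. Hence, if $\Phi$ is $u$-regular with constant $A$, then
\begin{equation}
\label{eq:second}
\sum_{i\in\Z}\|\Delta_e\Pi_i^uf_\Phi\|_1\le CA|e| ,
\end{equation}
and similarly for $s$-regular functions.

\subsection{Sets of finite perimeter}
The essential boundary $\partial B$ of a measurable set $B\subset M$ is the set of points of $M$ at which $B$ has neither density $0$ nor density $1$. It is preserved by local diffeomorphisms. We use the following facts from \cite[Chapter 3]{afp}. If $\int|1_B(x+e)-1_B(x)|\,dx=O(|e|)$ on compact subsets of $M$, then $1_B$ has locally bounded variation. In that case $\partial B$ is countably rectifiable, and the total variation measure of $1_B$ is the length $\hh$ restricted to $\partial B$. In particular, since $M$ is connected, $\hh(\partial B)=0$ implies that $\mu(B)$ is $0$ or $1$.

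\begin{lemma}
\label{le:per}
If $B$ is $u$-regular and $s$-regular with constant $A$, then $1_B$ has locally bounded variation, and $\int_{\partial B}\omega^{1/2}\,d\hh\le C(A+1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:second}, $\|\Delta_e(\omega^{1/2}1_B)\|_1\le CA|e|$. The function $\omega^{1/2}$ is integrable in $p$ and has bounded logarithmic derivative. So $\|\omega^{1/2}\Delta_e1_B\|_1\le C(A+1)|e|$ for $|e|\le1$. Since $1_B$ takes only the values $0$ and $1$, we have at every point
\[
|1_B(x+e)-1_B(x)|\le|\Delta_e1_B(x)| .
\]
Dividing by $|e|$ and letting $e\to0$, we obtain the lemma.
\end{proof}

\begin{lemma}
\label{le:rigid}
For $j\in\Z$, let $\mathcal P_j$ be a partition of $M_j$ into a bounded number of sets, all $u$-regular and $s$-regular with a constant independent of $j$. Suppose that every regular point of $M_{j-1}$ has a neighborhood on which $F_j$ carries $\mathcal P_{j-1}$ to $\mathcal P_j$ (mod $0$). Then all the $\mathcal P_j$ are trivial (mod $0$).
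\end{lemma}
\begin{proof}
Let $E_j$ be the union of the essential boundaries of the elements of $\mathcal P_j$. By Lemma \ref{le:per}, $E_j$ is countably rectifiable and $\int_{E_j}\omega^{1/2}d\hh$ is bounded in $j$. Let $u(x)$ be a unit tangent to $E_0$, defined $\hh$-almost everywhere. Since $F_{0,n}$ maps $E_0\setminus S_n$ injectively into $E_n$, the area formula shows that
\[
\int_{E_0\setminus S_n}\omega^{1/2}(F_{0,n}x)\,|D_xF_{0,n}u(x)|\,d\hh(x)
\]
is bounded in $n$. If $x\notin\bigcup_nS_n$ and $u(x)$ is divergent, then the integrand tends to infinity, by \eqref{eq:cone} and by \eqref{eq:hyp} with $b=3/2$. By Fatou's lemma, such points have zero length. Almost everywhere on $E_0\cap\bigcup_nS_n$, the vector $u(x)$ is tangent to one of the curves of Lemma \ref{le:sing}, and again is not divergent.

So $dy\,dp<0$ on $u(x)$ for almost every $x\in E_0$. By time reversal, also $dy\,dp>0$ almost everywhere. Hence $\hh(E_0)=0$, and $\mathcal P_0$ is trivial. The same holds for every $j$.
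\end{proof}

We now explain how regular sets arise. For $j<k$, foliate $M_k$ by segments of slope $-1$, and pull them back to $M_j$. This gives a partition $\mathcal W_{j,k}$ (mod $0$) of $M_j$ into stable curves. By Lemma \ref{le:LY}, it carries a stable family representing $\mu$ with $Z\le C$. Lemma \ref{le:fourier} and \eqref{eq:hyp} then give the following.

\begin{remark}
\label{re:stable}
A set that is a limit in measure of unions of curves of the partitions $\mathcal W_{j,k}$, $k>j$, is $s$-regular with constant $C$. Moreover, for $j\le n\le k$, the image in $M_n$ of a curve of $\mathcal W_{j,k}$ has length at most $C\lambda^{n-j}$.
\end{remark}

\begin{lemma}
\label{le:mixing}
For every sequence of cells and all $\Phi,\Psi\in L^2(\mu)$, we have $\langle\Phi,\Psi\circ F_{0,n}\rangle\to\mu(\Phi)\mu(\Psi)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
We may assume that $\Psi$ is real, bounded and Lipschitz. We must show that every weak limit point $h$ of $\Psi\circ F_{0,n}$ is constant. Let $B=\{h>b\}$, where $\mu\{h=b\}=0$, and let $B_j=F_{0,j}B$.

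By Mazur's lemma, $h$ is the $L^2$ limit as $i\to\infty$ of convex combinations $h_i$ of the functions $\Psi\circ F_{0,n}$ with $i\le n\le k_i$. Fix $j$. By Remark \ref{re:stable}, $U_jh_i$ oscillates by $O(\lambda^{i-j})$ on each curve of $\mathcal W_{j,k_i}$. So $U_jh$ is a limit in measure of functions that are constant on such curves, and $B_j$ is $s$-regular with constant $C$.

Next, approximate $1_B$ in $L^2(\mu)$ by a Lipschitz function $0\le\Phi\le1$. By Lemma \ref{le:LY}, $Z^u(U_j\Phi)\le C$ for large $j$, with $C$ independent of $\Phi$. So, as $j\to\infty$, the function $1_{B_j}$ is at distance $o(1)$ in $L^2(\mu)$ from a function with values in $[0,1]$ that is $u$-regular with constant $C$.

Let $f_j=\omega^{1/2}1_{B_j}$. Using $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$, we deduce from these two facts that
\[
\limsup_{j\to\infty}\Bigl\|\sum_{i>i_0}(\Pi_i^u+\Pi_i^s)f_j\Bigr\|_2\le C2^{-i_0/2}.
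\]
Since also $0\le f_j\le\omega^{1/2}1_M$, the sequence $f_j$, $j\ge0$, is precompact in $L^2$. Choose $j\to\infty$ along a subsequence such that $B_j$ converges in measure to a set $B'$, and the sequence of cells shifted by $j$ converges to a sequence with maps $F'_n$. For each $n\in\Z$, the sets $B_{j+n}$ then converge to $B'_n=F'_{0,n}B'$. So all the $B'_n$ are $u$-regular and $s$-regular with constant $C$. By Lemma \ref{le:rigid}, $\mu(B)=\mu(B')$ is $0$ or $1$. Hence $h$ is constant.
\end{proof}

\subsection{The rate of mixing}
Let $\cc_n$ be the supremum of $|\langle U_k\Phi,\Psi\rangle-\mu(\Phi)\mu(\Psi)|$ over all sequences of cells, all $k\ge n$, and all $\Phi$ on $M_0$ and $\Psi$ on $M_k$ with $\|\Phi\|_u,\|\Psi\|_s\le1$. The next theorem contains Theorem \ref{th:memory}.

\begin{theorem}
\label{th:rate}
$\cc_n\le Ce^{-cn/\log n}$ for $n\ge2$.
\end{theorem}
\begin{proof}
\emph{Step 1: smoothing.} For small $\epsilon$, let $D=\{\epsilon<y<w-\epsilon,\ |p|<1/\epsilon\}$. For $x\in D$, and for a bounded function $G$ on $D$, define functions on $M$ by
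\[
H_x(x')=\frac{\varrho_\epsilon(x'-x)}{\sqrt{\omega(x)\omega(x')}},\qquad H_G=\int_DG(x)H_x\,d\mu(x).
\]
Segments of slope $\pm1$ represent $H_x\mu$ by families with $|\nu|\le C$ and $Z(\nu)\le C\epsilon^{-5/2}$. By Lemma \ref{le:LY}, there is an integer $k\le C\log(1/\epsilon)$ such that $Z^u(U_nH_x)$ and $Z^s(U_{-n}H_x)$ are at most $C$ for $n\ge k$. Since $\|H_G\|_\infty\le C\|G\|_\infty$, this and Lemma \ref{le:pair} give
\begin{gather}
\|U_nH_G\|_u+\|U_{-n}H_G\|_s\le C\|G\|_\infty\qquad(n\ge k),\label{eq:HG}\\
|\langle U_{2k}H_x,H_{x'}\rangle|\le C.\label{eq:kernel}
\end{gather}

Let $P\Phi=H_G$ with $G(x)=\langle\Phi,H_x\rangle$. Note that $\|G\|_\infty\le C\|\Phi\|_\infty$. We claim that
\begin{equation}
\label{eq:P}
|\langle\Phi-P\Phi,\Psi\rangle|\le C\epsilon\,\|\Phi\|_u\|\Psi\|_s .
\end{equation}
Indeed, $\langle P\Phi,\Psi\rangle=\int_D(\varrho_\epsilon*f_\Phi)(\varrho_\epsilon*f_\Psi)$. Replacing $D$ by $\R^2$ changes this by at most $C\epsilon\|\Phi\|_\infty\|\Psi\|_\infty$. The integral over $\R^2$ differs from $\int f_\Phi f_\Psi$ by an average over $|e|\le2\epsilon$ of one half of
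\[
\int(\Delta_ef_\Phi)f_\Psi=\sum_i\int(\Delta_e\Pi_i^uf_\Phi)\,f_\Psi+\sum_i\int f_\Phi\,(\Delta_e\Pi_i^sf_\Psi).
\]
So \eqref{eq:P} follows from Lemma \ref{le:fourier} and \eqref{eq:second}.

By \eqref{eq:bounded}, and since $\|1\|_u,\|1\|_s\le C$, in estimating $\cc_n$ we may assume that $\Phi$ and $\Psi$ have mean zero, and we may pull $\Psi$ back to any earlier section. This costs a factor $C$.

\emph{Step 2: $\cc_n\to0$.} Fix $\epsilon$. By Lemma \ref{le:mixing} and bounded convergence, for each sequence of cells there is $n\ge k$ such that
\[
\int_D\int_D\bigl|\langle U_nH_x,H_{x'}\rangle-\mu(H_x)\mu(H_{x'})\bigr|\,d\mu(x)\,d\mu(x')\le\epsilon .
\]
This condition involves only the first $n$ cells. By compactness, $n$ can be taken bounded over all sequences. By \eqref{eq:P}, used twice, and by \eqref{eq:HG},
\[
\langle U_n\Phi,\Psi\rangle=\langle PU_nP\Phi,\Psi\rangle+O(\epsilon)=\mu(P\Phi)\mu(P\Psi)+O(\epsilon).
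\]
Also $\mu(P\Phi)=O(\epsilon)$, by \eqref{eq:P} with $\Psi=1$. Hence $\limsup\cc_n\le C\epsilon$.

\emph{Step 3: doubling.} Let $\Psi$ be defined on $M_{2n+4k}$, and put $\Phi'=U_{n+k}\Phi$ and $\Psi'=U_{-n-k}\Psi$. As before,
\[
\langle U_{2n+4k}\Phi,\Psi\rangle=\langle PU_{2k}P\Phi',\Psi'\rangle+O(\epsilon).
\]
By \eqref{eq:kernel}, the first term on the right is bounded by
\[
C\int_D|\langle\Phi',H_x\rangle|\,d\mu(x)\int_D|\langle\Psi',H_x\rangle|\,d\mu(x).
\]
The first integral equals $\langle U_n\Phi,U_{-k}H_G\rangle$ for some $G$ of modulus $1$, and so is at most $C\cc_n$ by \eqref{eq:HG}. The second is bounded in the same way. Thus
\[
\cc_{2n+4k}\le C_1\cc_n^2+C_1\epsilon,\qquad k\le C\log(1/\epsilon),
\]
for a large constant $C_1$. By Step 2 there is $n_0$ with $2C_1\cc_{n_0}\le e^{-1}$. If $2C_1\cc_{n_i}\le\exp(-2^i)$, take $\epsilon=\exp(-2^{i+1})/(4C_1^2)$. We get $2C_1\cc_{n_{i+1}}\le\exp(-2^{i+1})$ for some $n_{i+1}\le2n_i+C2^i$. Then $n_i\le C(i+1)2^i$, and the theorem follows because $\cc_n$ is non-increasing.
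\end{proof}

\subsection{Ergodicity}
We use the following known result \cite{ks,ch}. Let $T$ be the billiard map of a bounded planar domain whose boundary consists of finitely many segments and circular arcs. If, on an invariant set of positive measure, the Lyapunov exponents of $T$ are non-zero and all powers of $T$ are ergodic, then $T$ is Bernoulli on that set.

\begin{proof}[Proof of Theorem \ref{th:closed}]
By Theorem \ref{th:memory}, the map describing a complete lap from $\Sigma_0$ to itself is mixing. Almost every orbit with $v>0$ crosses $\Sigma_0$. So the flow and the billiard map $T$ are ergodic on $\{v>0\}$, and by symmetry on $\{v<0\}$. The mean number of collisions per lap is finite, because the invariant measure of $T$ is finite. Hence \eqref{eq:hyp} shows that the Lyapunov exponents of $T$ are non-zero.

Suppose that a power of $T$ is not ergodic on $\{v>0\}$. Then there are a root of unity $\zeta\ne1$ and a function $h$, with values in the powers of $\zeta$, such that $h\circ T=\zeta h$. For $x\in M_j$, let $h_j(x)$ be the value of $h$ at the next collision. Then $h_j\circ F_j=\zeta^{N_j}h_{j-1}$, where $N_j$ is the number of collisions in the $j$th cell, a locally constant function on the regular set.

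On each curve of $\mathcal W_{j,k}$, the function $h_j$ is a constant multiple of $h_k\circ F_{j,k}$. By periodicity there are only finitely many functions $h_k$, and we approximate them in measure by Lipschitz functions. Letting $k\to\infty$, we see from Remark \ref{re:stable} that the level sets of $h_j$ are $s$-regular with constant $C$. In the same way they are $u$-regular. By Lemma \ref{le:rigid}, every $h_j$ is constant, and so is $\zeta^{N_j}$. This is impossible, because $N_j$ changes by one across (S4).
\end{proof}

\section{Superdiffusion}
\label{se:diff}

In this section we prove Theorem \ref{th:main}. We regard the time $\tau_j$ spent in the $j$th cell and the value $u_j$ of $1/v$ at $\Sigma_j$ as random variables on $(M_0,\mu)$. Note that $\tau_j\asymp u_{j-1}\asymp u_j$. Since $\sin\vf$ is uniformly distributed on $(-1,1)$, for $A\ge1$ we have
\begin{equation}
\label{eq:tail}
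\mu\{u_j>A\}\le A^{-2},\qquad \int_{\{u_j\le A\}}u_j^2\,d\mu=\log A+O(1).
\end{equation}

\subsection{Crossing times}

\begin{lemma}
\label{le:obs}
Let $\Phi$ be a function of $\tau_i,\dots,\tau_j$ that is bounded by $A$ and $A$-Lipschitz in each variable. Then $\|\Phi\|_u\le CA$ on $M_j$, and $\|\Phi\|_s\le CA$ on $M_{i-1}$. The first bound persists if $\Phi$ is multiplied by a function on $M_{i-1}$ that is bounded by $1$ and $1$-Lipschitz.
\end{lemma}
\begin{proof}
Represent $\mu$ on $M_{i-1}$ by segments of slope $1$. The image of this family in $M_j$ has $Z\le C$. Along its curves $|d\tau_k/dp|\le C\lambda^{j-k}$ for $i\le k\le j$, by Lemma \ref{le:time} and \eqref{eq:hyp}. So the functions in question are $CA$-Lipschitz along these curves. The stable bound follows by time reversal.
\end{proof}

Let $x_j$ be the coordinate of $\Sigma_j$ on the central line. Each cell has three parts, with effective lengths $L^-$, $\alpha\sqrt{r_1r_2}$ and $L^+$. For a part of the $i$th cell and a part of the $j$th cell, multiply their effective lengths and the numbers \eqref{eq:q} at all the ends of circular guides between them. Let $\Gamma_{ij}$ be the sum of these nine products. Then
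\begin{equation}
\label{eq:Gamma}
0<\Gamma_{ij}\le C\lambda^{|i-j|},\qquad\sum_{i,j=1}^n\Gamma_{ij}=\Gamma(x_n)+O(1).
\end{equation}
We decompose $\tau_j$ into the \emph{levels} $\tau_j^{(0)}=\min(\tau_j,2)$ and $\tau_j^{(b)}=\min(\tau_j,2^{b+1})-\min(\tau_j,2^b)$, $b\ge1$.

\begin{lemma}
\label{le:cov}
Uniformly in $i$ and $b$,
\begin{equation}
\label{eq:cov1}
\sum_j\sum_{b'}\bigl|\cov(\tau_i^{(b)},\tau_j^{(b')})\bigr|\le C .
\end{equation}
Moreover, if $A$ is a power of $2$ and $\hat\tau_j=\min(\tau_j,A)$, then, uniformly in $i$,
\begin{equation}
\label{eq:cov2}
\sum_j\bigl|\cov(\hat\tau_i,\hat\tau_j)-\Gamma_{ij}\log A\bigr|=o(\log A)\qquad\text{as }A\to\infty .
\end{equation}
\end{lemma}
\begin{proof}
Let $k=|i-j|$. The restriction of $\mu$ to $\{u_i>c2^b\}\subset M_i$ is represented by families of segments of slope $\pm1$ with $Z\le C2^{-b/2}$ and $|\nu|\le C2^{-2b}$. By Lemma \ref{le:LY} or its time reversal, and by Markov's inequality for $V\asymp u^{3/2}$,
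\[
\mu\{u_i>c2^b,\ u_j>c2^{b'}\}\le C2^{-3b'/2}\bigl(\lambda^k2^{-b/2}+2^{-2b}\bigr).
\]
We use this when $b\le b'$, and exchange the roles of the two variables otherwise. Since $\mu(\tau_i^{(b)})\le C2^{-b}$, we obtain
\[
\bigl|\cov(\tau_i^{(b)},\tau_j^{(b')})\bigr|\le C\lambda^k2^{-|b-b'|/2}+C2^{-(b+b')/2}.
\]
For $k\ge1$, Lemma \ref{le:obs} bounds the same covariance by $C2^{b+b'}\cc_{k-1}$. Taking a weighted geometric mean of this bound and the last term above, we get
\begin{equation}
\label{eq:cov3}
\bigl|\cov(\tau_i^{(b)},\tau_j^{(b')})\bigr|\le C\lambda^k2^{-|b-b'|/2}+C2^{-(b+b')/5}\,\cc_{k-1}^{1/5}.
\end{equation}
With Theorem \ref{th:rate}, this proves \eqref{eq:cov1}.

By \eqref{eq:Gamma} and \eqref{eq:cov3}, to prove \eqref{eq:cov2} it suffices to show that $\mu(\hat\tau_i\hat\tau_j)=\Gamma_{ij}\log A+O(1)$ for fixed $k=j-i\ge0$. In the rest of the proof constants may depend on $k$. Let $u=u_{i-1}$. By Lemma \ref{le:time} and \eqref{eq:a}, the time spent in any part of the cells $i,\dots,j$ is, up to $O(1)$, the product of its effective length, of $u$, and of the factors $\xi^\pm$ at all the ends of circular guides crossed between $\Sigma_{i-1}$ and that part. Hence
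\[
\tau_i\tau_j=u^2G+O(u),
\]
where $G$ is a Lipschitz function of $\rho_i^-,\dots,\rho_j^+$. In each of the nine terms of $G$, the factors $\xi^\pm$ that precede both parts are squared, and those between the two parts occur once. By \eqref{eq:xi}, the mean of $G$ under the limit law is $\Gamma_{ij}$.

For a small $c$, the truncation has no effect on $\{u\le cA\}$, and by \eqref{eq:tail} the complement of this set contributes $O(1)$ to $\mu(\hat\tau_i\hat\tau_j)$. Represent the restriction of $u^2\mu$ to $\{u\le cA\}$ by the segments $y-p=\iota$. Both $v_W$ and $\tv\psi_\iota$ are $O(1/(1+|\iota|))$, so the errors in Lemma \ref{le:slow} add up to $O(1)$. Finally, $\rho_i^-$ is exactly uniform and independent of $u$, because a collar preserves $\mu$ and $v$. So
\[
\mu(\hat\tau_i\hat\tau_j)=\Gamma_{ij}\int_{\{u\le cA\}}u^2\,d\mu+O(1),
\]
and \eqref{eq:tail} completes the proof.
\end{proof}

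\subsection{The invariance principle}
Let $Y_k=\sum_{j=1}^k(\tau_j-\mu(\tau_j))$ and $R_n=\sqrt{n\log n}$.

\begin{theorem}
\label{th:wip}
Under any probability measure on $M_0$ that is absolutely continuous with respect to $\mu$, the polygonal line through the points
\[
\left(\frac{\Gamma(x_k)}{\Gamma(x_n)},\ \frac{Y_k}{\sqrt{\frac12\Gamma(x_n)\log n}}\right),\qquad k\le n,
\]
converges in law to the standard Brownian motion on $[0,1]$. (The line starts at the origin, and the finitely many $k$ with $x_k\le0$ are omitted.)
\end{theorem}
\begin{proof}
By approximation in $L^1(\mu)$, we may assume that the initial density $\Phi_0$ is bounded and Lipschitz. Estimates in probability can then be made with respect to $\mu$. Choose powers of two $A\asymp\sqrt n/\log^3n$ and $A'\asymp\sqrt n\log n$, and let $n'=\lfloor\log^2n\rfloor$. By Theorem \ref{th:rate}, $\cc_{n'}$ decays faster than any power of $n$.

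By \eqref{eq:tail}, with probability tending to $1$ none of $\tau_1,\dots,\tau_n$ exceeds $A'$, and truncation at $A'$ changes the sum of their means by $O(n/A')=o(R_n)$. So we replace each $\tau_j$ by $\min(\tau_j,A')$.

\emph{Step 1: finite-dimensional distributions.} We show that, uniformly over real coefficients $a_1,\dots,a_n$ in a bounded interval,
\begin{equation}
\label{eq:char}
\int\Phi_0\exp\Bigl(\frac{\mathrm i}{R_n}\sum_ja_j\bigl(\tau_j-\mu(\tau_j)\bigr)\Bigr)d\mu=\exp\Bigl(-\frac1{4n}\sum_{i,j}a_ia_j\Gamma_{ij}\Bigr)+o(1).
\end{equation}
There are $O(\log\log n)$ levels between $A$ and $A'$. By \eqref{eq:cov1}, their contribution to the sum has variance $O(n\log\log n)=o(R_n^2)$. So we may truncate at $A$.

Divide $\{1,\dots,n\}$ into alternating gaps of length $n'$ and blocks of length $\lfloor\log^3n\rfloor$, starting with a gap. The gaps and an incomplete last block contain $O(n/\log n)$ indices. By \eqref{eq:cov1} their contribution has variance $O(n)$, and we discard it. The exponential is now a product over blocks. By Lemma \ref{le:obs}, its factors can be split off one at a time, starting from the last, with a total error $O(n\cc_{n'})=o(1)$. We may therefore treat the block sums as independent, each with its distribution under $\mu$. They are centered, and bounded by $CA\log^3n=o(R_n)$. By \eqref{eq:Gamma} and \eqref{eq:cov2}, their variances add up to
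\[
\Bigl(\sum_{i,j}a_ia_j\Gamma_{ij}+o(n)\Bigr)\log A,\qquad\text{where }\log A\sim\tfrac12\log n .
\]
A second order expansion of their characteristic functions gives \eqref{eq:char}. Taking $a_j$ constant on finitely many intervals and using \eqref{eq:Gamma}, we obtain the convergence of the finite-dimensional distributions.

\emph{Step 2: tightness.} Fix $\epsilon>0$, and let $r=\epsilon R_n$. We first observe that
\begin{equation}
\label{eq:gaps}
\mu\bigl\{|Y_k-Y_{k'}|>r\text{ for some }k,k'\le n\text{ with }|k-k'|\le n'\bigr\}\to0 .
\end{equation}
Indeed, the means and the levels below $A$ contribute $O(n'A)=o(r)$ to such an increment. The remaining levels are non-negative. Their sum over a window of $2n'$ indices has mean $O(n')$ and variance $O(n'\log\log n)$. Chebyshev's inequality, summed over $O(n/n')$ windows, proves \eqref{eq:gaps}.

Next we adapt Ottaviani's inequality. Consider a window of $m\le\beta n$ consecutive indices, and let $Y'_1,\dots,Y'_m$ be the partial sums from its beginning. Let $\chi(x)=\min(1,\max(0,x))$, and define
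\[
P_k=\chi(|Y'_k|-4r)\prod_{i<k}\bigl(1-\chi(|Y'_i|-4r)\bigr),\qquad Q_k=1-\chi\bigl(|Y'_m-Y'_{k+n'}|-r\bigr),
\]
with $Q_k=1$ if $k+n'\ge m$. For large $n$, the sum $\sum_kP_k$ is at most $1$, and equals $1$ if $\max_k|Y'_k|>5r$. By \eqref{eq:cov1} and Chebyshev's inequality, $\mu(Q_k)\ge1-C\beta/\epsilon^2\ge1/2$ if $\beta$ is small. By Lemma \ref{le:obs}, $|\cov(P_k,Q_k)|\le Cn\cc_{n'}$. Outside the event in \eqref{eq:gaps}, $P_kQ_k\ne0$ implies $|Y'_m|>r$. Hence
\begin{align*}
\tfrac12\,\mu\bigl\{\max_k|Y'_k|>5r\bigr\}&\le\sum_k\mu(P_kQ_k)+o(1)\\
&\le\mu\{|Y'_m|>r\}+o(1)\le C\beta^2\epsilon^{-4}+o(1).
\end{align*}
The last inequality holds because, by \eqref{eq:char}, $Y'_m/R_n$ is asymptotically normal with variance at most $C\beta$. Summing over $O(1/\beta)$ windows and letting $\beta\to0$, we obtain the usual criterion for tightness in $C[0,1]$, since $\Gamma$ is bi-Lipschitz.
\end{proof}

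\begin{proof}[Proof of Theorem \ref{th:main}]
Condition on the first section crossed by the particle, and call it $\Sigma_0$. The crossing takes place after an almost surely finite time, and its distribution is absolutely continuous with respect to $\mu$. Since $X$ is a Lipschitz function of time, we may assume that the particle starts from $\Sigma_0$.

By Lemma \ref{le:time}, the particle reaches $\Sigma_k$ at time $\frac\pi2(x_k-x_0)+Y_k$. So, if it is in the $k$th cell at time $t'$, then
\[
X(t')-\frac{2t'}{\pi}=-\frac2\pi\,Y_k+O(\tau_k).
\]
Given $t$, let $n$ be the first index with $x_n\ge4t/\pi$. Then $\log n\sim\log t$. By Theorem \ref{th:wip}, in probability $\max_{k\le n}\tau_k=o(R_n)$ and $\max_{k\le n}|Y_k|=o(n)$. Therefore, with probability tending to $1$, the index $k$ of the cell visited at time $t_s$ satisfies $k\le n$ and $\Gamma(x_k)=s\,\Gamma(2t/\pi)+o(t)$, uniformly in $s\in[0,1]$. The theorem now follows from Theorem \ref{th:wip}, by the continuity, scaling and symmetry of the Brownian motion, because $(2/\pi)^2\cdot\frac12\,\Gamma(2t/\pi)\log t=B(t)$.
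\end{proof}

\end{document}
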